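\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\bq}{{\bar q}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\CSp}{CSp}
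\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\tw}[1]{{}^{#1}\!}
\let\al=\alpha \let\eps=\epsilon \let\la=\lambda \let\si=\sigma \let\vp=\varphi

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\newtheorem{conjA}[thmA]{Conjecture}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Subnormalisers and character values]{Subnormalisers and character values\\ of unipotent elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the subnormaliser conjecture of Moret\'o and Rizo, with Malle's refinement on $p$-parts of character values, for all unipotent elements of finite reductive groups with connected centre in good characteristic. We also prove it for groups of simply connected type and their central quotients, apart from the condition on fields in one family of spin groups. For this we determine the subnormalisers of all unipotent elements, in every characteristic.
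\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the subnormaliser conjecture for finite groups of Lie type at their defining prime. For an element $x$ of a finite group $G$, write $\Irr^x(G)$ for the set of $\chi\in\Irr(G)$ with $\chi(x)\ne0$. The \emph{subnormaliser} $\Sub_G(x)$ is generated by the $g\in G$ such that $\langle x\rangle$ is subnormal in $\langle x,g\rangle$. The conjecture reads as follows (see \cite{Ma,Mo}).

\begin{conjA}[Moret\'o--Rizo]\label{conj}
If $x\in G$ is a $p$-element, there is a bijection $f:\Irr^x(G)\to\Irr^x(\Sub_G(x))$ such that for all $\chi$
\begin{enumerate}
\item[\rm(1)] $\chi(1)_p=f(\chi)(1)_p$, and
\item[\rm(2)] $\QQ(\chi(x))=\QQ(f(\chi)(x))$.
\end{enumerate}
\end{conjA}

Malle \cite{Ma} asked whether one can also achieve
\begin{enumerate}
\item[\rm(3)] $\chi(x)_p=f(\chi)(x)_p$,
\end{enumerate}
where the $p$-part of an algebraic integer is defined through its norm. He proved (1)--(3) for \emph{regular} unipotent elements of groups with connected centre in good characteristic \cite[Prop.~4.1]{Ma}, and for all unipotent elements in several families of rank at most~$2$. For other primes and other groups see \cite{MS,MM,Mo,So}. Our first result removes the regularity assumption.

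\begin{thmA}\label{thm:conn}
Let $\bG$ be connected reductive with connected centre, in good characteristic $p$, and $F$ a Frobenius map. Then for every $p$-element $x\in\bG^F$ there is a bijection satisfying {\rm(1)--(3)}.

If $[\bG,\bG]$ is simple and $x$ is not regular, this also holds in bad characteristic, except possibly in type $\tw2D_n$ with $p=2$.
\end{thmA}

The second result covers the simple groups.

\begin{thmA}\label{thm:sc}
Let $\bG$ be simple and simply connected, in good characteristic $p$, and let $H$ be the quotient of $\bG^F$ by a central subgroup. Then for every $p$-element $x\in H$ there is a bijection satisfying {\rm(1)} and~{\rm(3)}. It can be chosen to satisfy {\rm(2)} as well, except possibly when $\bG^F=\Spin_{2n}^-(q)$ with $4\mid q^n+1$ and $x$ is a non-regular, non-rational element with two Jordan blocks.
\end{thmA}

This falls short of the full conjecture at the defining prime in the cases just excluded. We also do not consider exceptional covering groups, or Malle's further question on $p$-adic character fields. The bijections cannot in general preserve values up to sign (Example~\ref{ex}).

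In Section~\ref{sec:sub} we determine the subnormalisers of unipotent elements, including the types $C_n$, $\tw2A_{2n}$, $\tw2D_n$ and $\tw2E_6$ left aside in \cite{Ma}. In the first three the number of classes with proper subnormaliser grows with the rank. Sections~\ref{sec:G} and~\ref{sec:P} count the characters not vanishing on these classes, first in the group and then in the subnormaliser. The two theorems are proved in Sections~\ref{sec:conn} and~\ref{sec:sc}.

Several methods are borrowed. The Clifford-theoretic recursion of Section~\ref{sec:P} is of the kind used by Zelevinsky \cite{Ze} and Olsson--Uno \cite{OU}. Counting with the Steinberg map follows Maslowski \cite{Mas}. Lemma~\ref{lem:dual} extends the argument of Green--Lehrer--Lusztig for regular elements (see \cite[\S8.3]{Ca}).

\section{Subnormalisers of unipotent elements}\label{sec:sub}

Let $\bG$ be connected reductive with simple derived subgroup, $F$ a Frobenius map over $\FF_q$, and $G=\bG^F$. Let $B$ be a Borel subgroup of $G$, $\Delta$ the set of nodes of the BN-pair, and $P_I$ the standard parabolic subgroup of type $I\subseteq\Delta$. For unipotent $x$ put
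$$J(x)=\{\al\in\Delta\mid x\text{ has a conjugate in }\bO_p(P_\al)\}.$$

\begin{lem}\label{lem:J}
Let $x\in B$ be unipotent and $I\subseteq\Delta$.
\begin{enumerate}[\rm(a)]
\item $\Sub_G(x)=P_{J(x)}$.
\item $J(x)\subseteq I$ if and only if no $P_I$-conjugate of $x$ lies in some $\bO_p(P_\al)$ with $\al\notin I$. In that case $P_I$ contains all Borel subgroups containing $x$, and $x$ lies in no other conjugate of $P_I$.
\item Of two nodes joined by a simple bond, $J(x)$ contains both or neither.
\end{enumerate}
\end{lem}

\begin{proof}
The Borel subgroups containing $x$ are the $x$-fixed chambers of the building. They generate $\Sub_G(x)$ by \cite[Prop.~2.6]{Ma}. Minimal galleries between fixed chambers are fixed, being determined by their types. Groups of rank one have TI Sylow $p$-subgroups, so if $x$ fixes two $\al$-adjacent chambers, it lies in $\bO_p(Q)$ for the parabolic subgroup $Q$ they generate. Hence under the condition in (b) no fixed gallery leaves the residue of $P_I$, and $\Sub_G(x)\le P_I$. Conversely $x\in\bO_p(Q)$ implies $Q\le\Sub_G(x)$, so the type of the parabolic subgroup $\Sub_G(x)$ contains $J(x)$. This gives (a) and (b).

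For (c), if $x\in\bO_p(P_\al)$, its image in a Levi subgroup of type $A_2$ containing $\al$ is trivial or a transvection. So this image has conjugates in the radicals of both maximal parabolic subgroups.
\end{proof}

Thus subnormalisers other than $B$ and $G$ require a multiple bond. The types $G_2$ and $\tw3D_4$, as well as the Suzuki and Ree groups, are settled in \cite[Thm~3.2, Prop.~3.7]{Ma}. So suppose there is a double bond. Let $I$ be one of the two parts into which it cuts $\Delta$, and $\al_0$ its end outside $I$. We call the nodes outside $I\cup\{\al_0\}$ \emph{remote}. Let $P=P_I$, and let $M=\bM^F$ be the standard Levi subgroup of type $I\cup\{\al_0\}$.

If $I$ consists of the $\SU_3$-node of $\tw2A_{2n}$, then $J(x)=I$ is impossible. Indeed, an element of $\SU_5(q)$ acting trivially on an isotropic line $H$ and on $H^\perp/H$ fixes pointwise a hyperplane of $H^\perp$, hence an isotropic plane. In all other cases $\bO^{p'}(M)$ is, up to centre, a classical group of Witt index $m=|I|+1$ on a space $V$, and $P\cap M$ is the stabiliser of a maximal totally singular subspace~$D$. (For $p=2$ we regard $B_m$ as $C_m$.)

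A unipotent $x\in P$ acts on $V$, and trivially on $D^\perp/D$. Let $E_x$ be its fixed space on $V/D^\perp$ and $v_x:E_x\to D^\perp/D$ the map induced by $x-1$. On $\ker v_x$ we have the well-defined form $\beta_x(e)=(e,(x-1)e)$.

\begin{lem}\label{lem:crit}
We have $J(x)\subseteq I$ if and only if $\beta_x$ is anisotropic and $x$ has a non-trivial component at every remote node. In that case $x$ has at most $\dim D^\perp/D+\dim\ker v_x$ Jordan blocks on $V$.
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:J}(b). Remote nodes are not joined to $I$, so $P$ only rescales the components at them. The condition at $\al_0$ says that $x$ is non-trivial on $H^\perp/H$ for every $x$-stable hyperplane $H$ of $D$. These are the $D\cap e^\perp$ with $0\ne e\in E_x$, and $x$ is trivial on $H^\perp/H$ exactly when $v_x(e)=0$ and $\beta_x(e)=0$.

If $\beta_x$ is anisotropic, all fixed vectors of $x$ lie in $D^\perp$. This space is dual to $V/D$, where the fixed space has the stated dimension.
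\end{proof}

Let $p$ be odd. A symplectic unipotent element with two Jordan blocks, both of even size, is the orthogonal sum of two regular ones. Let $\gamma_1,\gamma_2$ be non-zero values of their forms $\beta$, with $\gamma_1$ belonging to the larger block. We call the element \emph{anisotropic} if $-\gamma_1\gamma_2$ is not a square.

\begin{table}[htb]
\caption{Non-regular elements with proper subnormaliser}\label{tab:sub}
\small
\begin{tabular}{l|l|l|c|l}
$G$&$I$&$M$&$m$&$x$\\ \hline
$C_n$, $p\ne2$&short roots&$C_n$&$n$&two even blocks, anisotropic\\
$B_n$ ($n\ge3$), $p\ne2$&short root&$C_2$&2&one subregular class\\
$F_4$, $p\ne2$&short roots&$C_3$&3&one subregular class\\ \hline
$\tw2D_n$ ($n\ge4$)&$F$-fixed roots&$\tw2D_n$&$n-1$&two blocks, non-regular\\
$\tw2A_{2n-1}$&$F$-fixed root&$\tw2D_3$&2&subregular\\
$\tw2E_6$&$F$-fixed roots&$\tw2D_4$&3&subregular\\ \hline
$\tw2A_{2n}$&all but the $\SU_3$-node&$\tw2A_{2n}$&$n$&two blocks, of sizes $\ge2$\\
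$\tw2A_{2n}$&$\emptyset$&$\tw2A_2$&1&blocks $(2n,1)$
\end{tabular}
\end{table}

\begin{thm}\label{thm:sub}
Let $G$ not be of type $G_2$ or $\tw3D_4$, and let $x\in G$ be non-regular unipotent. Then $\Sub_G(x)<G$ if and only if $x$ occurs in Table~\ref{tab:sub}, and then $\Sub_G(x)$ is conjugate to $P_I$.
\end{thm}

\begin{proof}
The case $J(x)=\emptyset$ gives the last line, by \cite[Thm~3.2]{Ma}. Otherwise, $J(x)=I$ means that the conditions of Lemma~\ref{lem:crit} hold and $x$ has more than one block on~$D$. The form $\beta_x$ is zero for orthogonal $V$ and skew-hermitian for unitary $V$. For symplectic $V$ it is quadratic, and the square of a linear form if $p=2$. So the bound in Lemma~\ref{lem:crit} is at most $2$, and it is at most $1$ unless $M$ has type $C_m$ with $p$ odd, $\tw2D_{m+1}$ or $\tw2A_{2m}$. This leaves the listed pairs $(G,I)$.

Suppose $G=M$. In types $\tw2D_n$ and $\tw2A_{2n}$, an element with at most two blocks cannot be trivial on a subquotient $H^\perp/H$, of dimension at least $3$. So it has $J(x)\subseteq I$. In type $C_n$, an element with two odd blocks fixes two Lagrangian subspaces, contrary to Lemma~\ref{lem:J}(b). For two even blocks $\beta_x$ is diagonal with entries $\gamma_1,\gamma_2$.

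The classes for $B_n$, $F_4$ and $\tw2A_{2n-1}$ are identified in \cite[Lemmas~3.8--3.10]{Ma}. Finally let $G$ be adjoint of type $\tw2E_6$. Subregular elements lie in no radical of type $A_1^2$, so they have $J(x)=I$. They form a proportion $q^{-8}$ of $G$ \cite[Ch.~22]{LS}. Now $J(x)=I$ means that $x$ is a transvection on $D$, that $v_x$ is invertible, and that the remote component is non-trivial. A transvection has centraliser of order $q^3(q-1)(q^2-1)^2$ in the Levi subgroup of $P$. So by Lemma~\ref{lem:J}(b) these elements form a proportion
$$\frac{(1-q^{-1})(1-q^{-2})^2}{q^3(q-1)(q^2-1)^2}=q^{-8}$$
of $G$, and all of them are subregular.
\end{proof}

\subsection*{The setting for Sections~\ref{sec:G} and~\ref{sec:P}}
Let $\bZ(\bG)$ be connected, $[\bG,\bG]$ simply connected, and $(G,I)$ as in a line of Table~\ref{tab:sub}, with $p$ odd in the fourth line. (Lemma~\ref{lem:crit} also applies to the last line.) According to $M$ we speak of the \emph{symplectic}, \emph{orthogonal} and \emph{unitary case}.

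Let $\cS$ be the set of unipotent $x\in P$ with $J(x)\subseteq I$. The \emph{level} $c\ge0$ of $x\in\cS$ is the size of its second Jordan block on $D$ in the first two cases, and on $V$ in the unitary case. If $G=M$, then $V$ is an orthogonal sum of Jordan blocks. By uniqueness, $D$ is the sum of their maximal $x$-stable singular subspaces. So $x$ has type $(2a,2c)$ or $(2a+1,2c+1)$ in the first two cases. A unitary element with blocks $2a+1,2a'$ has blocks $a,a'$ on $D$ and $a+1,a'$ on $D^\perp$, and these determine its level.

The elements of level $0$ are the regular ones; we disregard them if $p$ is bad. By the classification of unipotent classes \cite{LS}, elements of the same level are $G$-conjugate. They are then $P$-conjugate by Lemma~\ref{lem:J}(b). For $c>0$ the centraliser of $x$ in $\bG$ has two components in the symplectic case, and otherwise it is connected.

\section{Character values in the reductive group}\label{sec:G}

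Let $Z=\bZ(G)$ and $\nu\in\Irr(Z)$. In types $B_n$ and $C_n$ the central involution $z$ of $[\bM,\bM]$ lies in $Z$, and we put $\kappa=\nu(z)$. Let $r_0$ be the difference of the semisimple ranks of $\bG$ and $\bM$. For a level $b$ put $d=m-2b$ and
$$n_b=q^{r_0}\cdot\begin{cases}
q^m&\text{symplectic, }b=0,\\
\frac12q^{m-b-1}(3q+1)&\text{symplectic, }b,d>0,\\
\frac12q^{b-1}\big((1+\kappa)(2q+1)+q+1\big)&\text{symplectic, }d=0,\\
q^{m+1-b}&\text{orthogonal, }d>0,\\
q^b(q+1)&\text{orthogonal, }d=0,\\
q^{2m}&\text{unitary, }b=0,\\
q^{2m-1-b}(q+1)&\text{unitary, }b>0.
\end{cases}$$

\begin{prop}\label{prop:G}
There are disjoint subsets $\Irr_b(G)\subseteq\Irr(G)$, with $n_b$ members above each $\nu$, such that for $x\in\cS$ of level $c$ we have $\Irr^x(G)=\bigcup_{b\le c}\Irr_b(G)$. For $\chi\in\Irr_b(G)$ with $b\le c$, the value $\chi(x)$ is an integer and $\chi(x)_p=\chi(1)_p=q^b$.
\end{prop}

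We say that the members of $\Irr_b(G)$ have \emph{level} $b$. The proof occupies this section.

\subsection{Green functions}
Let $W$ be the Weyl group and $Q_y$, for $y\in WF$, the Green functions. By Lusztig and Shoji (see \cite{Sh}, \cite[\S2.8]{GM}), $y\mapsto Q_y(x)$ is a combination of the extended Springer characters of the classes whose closure contains $x$. Those belonging to the class of $x$ itself have coefficient $\pm q^c$ in our cases.

By \cite[\S13.3]{Ca}, the trivial local system on the class of level $b$ corresponds to a character $\phi_b$, which is the reflection character for $b=1$. It is labelled by $(n-b,b)$ in type $A_{n-1}$ and by the bipartition $(n-b;b)$ in types $C_n,D_n$. In the symplectic case, for $b>0$, the other local system corresponds to a character $\phi_b'$. This is $(b-1;n-b+1)$ in type $C_n$. In types $B_n,F_4$ it is the reflection character of the quotient of $W$ by the reflections in short roots. Put $\phi_b'=0$ otherwise. As all local systems occur, the characteristic function of the class of $x$ is uniform.

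\begin{lem}\label{lem:green}
For $x$ of level $c$ we have $Q_y(x)=\sum_{b\le c}\pm q^b(\phi_b-\phi_b')(y)$, with rational extensions to $WF$. In type $C_n$ all signs are $+$.
\end{lem}

For the underlying Springer representations in types $C$ and $D$ see \cite{SW}.

\begin{proof}
For $\tw2E_6$ there is nothing to prove. For unitary groups use Ennola duality and the two-row Kostka--Foulkes polynomials \cite[III.6--7]{Mac}. For $B_n$ and $F_4$, let $w$ be the reflection at $\al_0$. Then $(Q_1(x)-Q_w(x))/2q$ counts the conjugates of $\bO_p(P_{\al_0})$ containing $x$. It is zero, so $\phi_1$ and $\phi_1'$ have opposite signs.

For $C_n$ and $\tw2D_n$, Lemma~\ref{lem:J}(b) shows that on $\fS_mF$ the function $Q_y(x)$ equals the Green function of $\GL(D)$, namely $\sum_{b\le c}q^b(\pi_b-\pi_{b-1})$. Here $\pi_b$ is the permutation character on $b$-subsets. The character $\phi_b$ is afforded by the square-free monomials of degree $b$. In type $\tw2D_n$ it thus restricts to $\pi_b-\pi_{b-1}$, and we are done.

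In type $C_n$ the characters $\phi_b,\phi_b'$ restrict to $\pi_b,\pi_{b-1}$. So the error in our formula is a combination of the $\phi_b-\phi'_{b+1}$ with $b<c$. These have independent restrictions to $W(C_{n-1})$. For $c>0$, the element $x$ fixes $q+1$ lines $H$. It acts on $H^\perp/H$ with level $c-1$ for $q$ of them, and with level $\min(c,n-c-1)$ for the last. By induction and the branching rule the error vanishes on $W(C_{n-1})$, so it is zero.
\end{proof}

Let $\bT^*$ be a maximal torus of the dual group $\bG^*$. For $s\in\bT^*$ let $\Phi_s$ and $W_s$ be the root system and Weyl group of its centraliser. By Jordan decomposition \cite[Thm~4.23]{Lu84}, each $\chi\in\Irr(G)$ corresponds to an $F$-stable $W$-orbit of such $s$ and a unipotent character $\rho$ of the centraliser, with $\chi(1)_p=\rho(1)_p$ and
\begin{equation}\label{eq:jordan}
\chi(x)=\pm|W_s|^{-1}\sum_{y\in WF,\ y(s)=s}\langle\rho,R_y(1)\rangle\,Q_y(x).
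\end{equation}
The central character $\nu$ is given by the image of $s$ in $\bG^*/[\bG^*,\bG^*]$.

We shall count $F$-stable $W$-orbits of pairs $(s,\Psi')$, with $s$ above $\nu$ and $\Psi'\subseteq\Phi_s$ conjugate to a given parabolic subsystem $\Psi$. Let $\bT_\Psi$ be the fibre over $\nu$ of the common kernel of $\Psi$, and $N$ the stabiliser of $\Psi$ in $W$. We may let $F$ fix $\Psi$. The number of orbits is then
\begin{equation}\label{eq:count}
|(\bT_\Psi/N)^F|=|N|^{-1}\sum_{w\in N}|\bT_\Psi^{wF}|.
\end{equation}
Suppose $\bT_\Psi$ is a coset of a torus on which $N$ acts as a reflection group of rank $r$. Then, as in Steinberg's count of semisimple classes \cite[Thm~3.7.6]{Ca}, this is $q^r$ times the order of the $N$-fixed subtorus.

\subsection{One root length}
Let $\Psi$ have type $A_1^b$, spanned by $e_1-e_2,\dots,e_{2b-1}-e_{2b}$ in classical types. For a conjugate $\Psi'\subseteq\Phi_s$, let $\phi_{\Psi'}\in\Irr(W_s)$ be generated by the product of its positive roots. It determines the $W_s$-orbit of $\Psi'$, is alone in its family, and has $a$-value $b$. Moreover $\phi_b|_{W_s}$ contains each $\phi_{\Psi'}$ once, and its other constituents are of the same form for smaller $b$.

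For $b\le1$ these facts are clear, and in type $A$ they follow from Young's rule. In type $D$, the group $W_s$ is a product of groups $\fS_k$ and $W(D_k)$ on disjoint sets of coordinates. For these the square-free monomials of degree $i$ afford $\sum_{i'\le i,k-i}(k-i',i')$ and $\{k-i;i\}$ respectively. The latter splits if $k=2i$, which is when there are two orbits of subsystems.

By \eqref{eq:jordan}, only the characters attached to $F$-stable orbits of pairs $(s,\Psi')$ can be non-zero on $\cS$. They vanish at $x$ if $b>c$, and otherwise $\chi(x)\equiv\pm q^b\pmod{q^{b+1}}$. For $\nu=1$, the torus $\bT_\Psi$ with its $N$-action is the maximal torus, with its Weyl group, of
\begin{equation}\label{eq:C}
\begin{array}{ll}
\{(g,h)\in\GU_b\times\GU_{n-2b}\mid\det(g)^2\det h=1\}&\text{in type }\tw2A_{n-1},\\
\Sp_{2b}\times\Spin^-_{2n-4b}&\text{in type }\tw2D_n,\\
\SU_6&\text{in type }\tw2E_6,\ b=1.
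\end{array}
\end{equation}
This is read off from the sublattice of the coroot lattice orthogonal to $\Psi$. Now \eqref{eq:count} gives $n_b$.

\subsection{Two root lengths}\label{ss:two}
First let $G$ have type $C_n$. For a signed permutation $y$ put $\Pi_y(t)=\sum_bt^b\phi_b(y)$, and let $\eps(y)$ be the product of its signs. By Lemma~\ref{lem:green}, $Q_y(x)$ arises from $(1-t\eps(y))\Pi_y(t)$ by discarding the terms of degree above $c$ and putting $t=q$.

We have $W_s=W(B_k)\times W'$, where $W'$ has factors of types $A$ and $D$, and $\Pi_y$ is multiplicative. On the coset of $W'$ in \eqref{eq:jordan}, $\eps$ has a constant value $\eps_s$. As above, $W'$ contributes $0$ unless its character is some $\phi_{\Psi'}$. In that case it contributes $\pm t^{b'}$ plus higher terms, where $b'$ is the rank of $\Psi'$. For $B_k$ only the following families contain characters $(k-j;j)$. They have $a$-value $j$, and we list their contributions.
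\begin{enumerate}[\rm(i)]
\item The trivial character, with $j=0$, gives $1-\eps_st^{k+1}$.
\item For $1\le j\le k/2$, the family of $(k-j;j)$, $(j-1;k-j+1)$ and $((k-j,j);\emptyset)$ has four unipotent characters. Their multiplicities in the first two almost characters are $1/2$ and $\delta/2$, each sign $\delta$ occurring twice. They give $\frac12(1-\delta\eps_s)(t^j+\delta t^{k-j+1})$.
\item For $k=2j-1$, the character $(j-1;j)$ is alone in its family and gives $(1-\eps_s)t^j$.
\end{enumerate}
We call the resulting characters of $G$ \emph{relevant}, and put $b=j+b'$. Those not vanishing on $\cS$ behave as in Proposition~\ref{prop:G}. There is one of them per family in (i), two in (ii), and one in (iii) if $\eps_s=-1$.

Now let $G$ have type $B_n$ or $F_4$; root lengths refer to $\bG^*$. Apart from trivial constituents, $\phi_1|_{W_s}$ is the sum of the reflection characters of the components of $\Phi_s$. The restriction of $\phi_1'$ has one non-trivial constituent for each component containing short roots. (In $F_4$ there is at most one such component.) This is the reflection character if all its roots are short. Otherwise it is another member of the same family, which has four unipotent characters. So for $b=1$ the $F$-stable components with only long roots, with two lengths, and with only short roots behave like (i), (ii) and (iii).

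For $b=0$ we get the semisimple characters, $n_0$ in number. For $b>0$ consider subsystems $\Psi_1,\Psi_2,\Psi_3$ of types $A_1^b$, $A_1^{b-1}B_2$, $A_1^{b-1}B_1$, with $A_1$ long and the factors on disjoint coordinates. Orbits of pairs $(s,\Psi_1')$ correspond to the families (i) and (ii). Those for $\Psi_2$ correspond to (ii), and those for $\Psi_3$ to (ii) and (iii). Let $N_1,N_2$ be the numbers \eqref{eq:count} for $\Psi_1,\Psi_2$.

The stabiliser $N$ of $\Psi_3$ has a sign character $\eps'$. In type $C_n$ it is the product of the signs off the coordinate of $B_1$. In types $B_n,F_4$ it is the quotient of the actions on the $(-1)$-eigenlines of the reflection of $B_1$ in $\phi_1$ and $\phi_1'$. In case (ii), $\eps'$ is $-1$ on the reflection in a second, orthogonal short root of the component. In case (iii) it is trivial on $N\cap W_s$, and $\eps_s=\eps'(w)$ if $wF$ fixes $s$. Hence
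$$N_3:=\frac2{|N|}\sum_{\eps'(w)=-1}|\bT_{\Psi_3}^{wF}|$$
counts the families (ii) once and the families (iii) with $\eps_s=-1$ twice. So there are $N_1+(N_2+N_3)/2$ characters of level $b$ above $\nu$.

In type $C_n$ the reflection groups acting are $B_b\times B_d$ and $B_{b-1}\times B_d$, and $B_{b-1}\times D_{d+1}$ for $\ker\eps'$. In type $B_n$ they are $C_{n-1}$, $C_{n-2}$ and $D_1\times C_{n-2}$. In type $F_4$ they are $C_3$, $B_2$ and $D_3$. The fibres are connected unless $z$ lies in the derived group of the Levi subgroup of $\bG$ dual to $\Psi$. This happens for $\Psi_1$ and $\Psi_2$ when $d=0$. Then there are two components, each containing a central element, and they are $F$-stable precisely if $\kappa=1$. Therefore $q^{-r_0}(N_1,N_2,N_3)$ equals
$$(q^{m-b},q^{m-b-1},q^{m-b})\quad\text{or}\quad\big((1+\kappa)q^b,(1+\kappa)q^{b-1},q^{b-1}(q+1)\big)$$
for $d>0$ and $d=0$ respectively. This proves Proposition~\ref{prop:G}.\qed

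\section{Character values in the subnormaliser}\label{sec:P}

\begin{prop}\label{prop:P}
Proposition~\ref{prop:G} holds with $P$ in place of $G$, and with the same numbers $n_b$.
\end{prop}

\subsection{Reductions}\label{ss:red}
Let $U=\bO_p(P)$. Let $K_0\unlhd P$ be the product of the root subgroups of $U$ whose roots involve a remote node but are not simple. Let $Y\le U\cap M$ be the subgroup acting trivially on $D^\perp$. For $x\in\cS$ put $Y_x=\{y\in Y\mid\beta_y=0\text{ on }\ker v_x\}$.

\begin{lem}\label{lem:K}
The coset $xK_0Y_x$ lies in one conjugacy class of $\bO^{p'}(P)$.
\end{lem}

\begin{proof}
All its elements have the same action on $D^\perp$, the same $v_x$, $\beta_x$ and $Y_x$, and the same remote components. So they lie in $\cS$, have the same level, and are conjugate under the stabiliser of the coset in $P$. As the coset has $p$-power size, a Sylow $p$-subgroup of that stabiliser is transitive on it.
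\end{proof}

Thus only characters of $P/K_0=(\prod U_\al)\rtimes(P\cap M)$ matter, where $\al$ runs over the remote nodes and $U_\al\cong\FF_{q_\al}$. Here $\bZ(M)/Z\cong\prod\FF_{q_\al}^\times$ acts by scalars. So the orbits on $\Irr(\prod U_\al)$ are given by their supports $J$. The stabiliser of a character with support $J$ supplements $\bZ(M)$ in $P\cap M$. It meets $\bZ(M)$ in the subgroup $Z_J$ with $Z_J/Z\cong\prod_{\al\notin J}\FF_{q_\al}^\times$.

Hence the $\psi\in\Irr(P/K_0)$ above $\nu$ correspond to triples $(J,\mu,\psi')$, where $\mu\in\Irr(Z_J)$ extends $\nu$, and $\psi'\in\Irr(P\cap M)$ lies above a fixed extension of $\mu$ to $\bZ(M)$. We have $\psi(x)=(-1)^{|J|}\psi'(x)$ and $\psi(1)_p=\psi'(1)_p$. There are $\prod q_\al=q^{r_0}$ pairs $(J,\mu)$. So we may assume $G=M$.

Two groups with connected centre and the same derived group embed in a third such group \cite[\S1.7]{GM}. Its finite group is a central product of either of the two with an abelian group. So we may take $G=\CSp_{2m}(q)$ and $G=\GU_{2m+1}(q)$ in the symplectic and unitary cases. In the orthogonal case, the stabiliser $R$ found below is abelian modulo a subgroup $\SL(X)$ meeting $Z$ trivially. After twisting by linear characters of $R$ we may take $\nu=1$, and compute in the connected conformal orthogonal group modulo scalars.

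\subsection{General linear groups}\label{ss:GL}
Let $\FF_\bq$ be the field of definition of $V$, so $\bq=q^2$ in the unitary case and $\bq=q$ otherwise. Let $\Lambda=\CC[t_1,t_2]^{\fS_2}$, with Schur polynomials $s_{(a,e)}$. For a monic $f\in\FF_\bq[y]$ put $\delta_f=\sum t_1^{\deg g}t_2^{\deg f/g}$, summed over its monic divisors $g$.

We use the following consequences of Green's theory \cite[III.7, IV]{Mac}. To a class function $\si$ of $\GL_k(\bq)$ attach $[\si]=\sum a_es_{(k-e,e)}\in\Lambda$, by requiring that $\si$ has the value $\sum_{e\le c}a_e\bq^e$ on Jordan type $(k-c,c)$. This turns Harish-Chandra induction into multiplication. The irreducible $\si$ with $[\si]\ne0$ correspond to pairs $(f_1,f_2)$ of monic polynomials with non-zero constant terms and degrees $k-2l$ and $l$. The semisimple label has characteristic polynomial $f_1f_2^2$, and
$$[\si]=\pm(t_1t_2)^l\delta_{f_1},\qquad\si(1)_p=\bq^l.$$
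We call $l$ the level of $\si$. There are $u_{k-2l}u_l$ characters of level $l$, where $u_0=1$ and $u_e=\bq^e-\bq^{e-1}$. For odd $q$, the sign of $\si$ at $-1$ is $+$ if $k=2l$, and is equidistributed otherwise.

\begin{lem}\label{lem:flag}
Let $g$ be unipotent of type $(k+i-e,e)$ and $\si\in\Irr(\GL_k(\bq))$ of level $l$. Sum $\si(g|_X)$ over the descending chains of $g$-stable subspaces of codimensions $1,\dots,i$, with last term $X$, using integer weights that are congruent modulo $\bq$ to one fixed sign. The result is $0$ if $e<l$, and is $\pm\bq^l$ modulo $\bq^{l+1}$ otherwise.
\end{lem}

\begin{proof}
All terms are divisible by $\bq^l$, and they vanish if $e<l$. So we may take all weights equal to $1$. Then the sum is the value at $g$ of an induced character with polynomial $(t_1+t_2)^i[\si]$, whose first term is $\pm s_{(k+i-l,l)}$.
\end{proof}

\subsection{The characters of $P$}\label{ss:cliff}
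Fix a non-trivial additive character $\la$ of $\FF_\bq$. The characters $\xi$ of $Y$ are naturally the symmetric, alternating, or hermitian forms on $D$. For $H\le D$ let $N_H\le P$ be the unipotent radical of the stabiliser of $H$ in $G$.

Given $\psi\in\Irr(P)$, choose $\xi$ below it. Let $H_0$ be the radical of $\xi$, and put $H_{-1}=D^\perp$ and $E_0=H_{-1}/H_0$. Then $N_{H_0}$ acts on the $\xi$-eigenspace through $\Hom(E_0,H_0)$. The characters of this group are $u\mapsto\la(\tr\vp_1u)$ for linear maps $\vp_1:H_0\to E_0$. Choose one which occurs, and put $H_1=\ker\vp_1$ and $E_1=H_0/H_1$. On the joint eigenspace $N_{H_1}$ acts through $\Hom(E_1,H_1)$, and we continue until the next map is zero. Let $X$ be the last of the $H_h$.

We call $(\xi,\vp_1,\vp_2,\dots)$ a \emph{datum}, and regard $\vp_h$ as an injection $E_h\to E_{h-1}$. By Clifford theory $\psi$ is induced from the stabiliser of the datum. This stabiliser is $(\prod N_{H_h})\rtimes R$ with $R=\GL(X)\times R'$. Here $R'$ is the stabiliser of $D/H_0$, of $\xi$, and of the images of the $E_h$ in $E_0$, inside the group of the same kind as $G$ on $H_0^\perp/H_0$. The first factor acts by a linear character. So $\psi$ corresponds to an orbit of data together with $\si\in\Irr(\GL(X))$ and $\tau\in\Irr(R')$ above $\xi$.

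By Lemma~\ref{lem:K}, only those $\xi$ which are trivial on $Y_x$ contribute to $\psi(x)$. These are the forms on $D$ spanned by the squares (or norms) of the linear forms in $\ker v_x$. So $\xi$ has rank at most $2$, $0$, $1$ in the three cases, $\dim E_0\le2$, and $x$ is trivial on $E_0$.

Let $j$ of the spaces $E_1,E_2,\dots$ be planes and $i$ of them lines. If $i>0$, let $\ell\le E_0$ be the image of these lines. Table~\ref{tab:P} lists the orbits, apart from those with $\xi$ isotropic of rank $2$. It also gives a complement $C$ to $\bO_p(R')$ in $R'$. The group $\bO_p(R')$ acts by the scalars $\xi$, except in line 8. There it is a Sylow subgroup of $\SU_3(q)$, with a unique character above $\xi$. That character has degree $q$, and it extends to $R'$ because $C$ acts through a cyclic group. So the $\tau$ always correspond to $\Irr(C)$.

\begin{table}[htb]
\caption{Data for the characters of $P$}\label{tab:P}
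\small
\begin{tabular}{c|l|c|l|l|l}
&case&rank $\xi$&condition&$C$&$b$\\ \hline
1&symplectic&0&$X=D$&$\FF_q^\times$ (multiplier)&$l$\\
2&&1&&$\FF_q^\times$&$l$\\
3&&2&anisotropic, $i=0$&$\FF_{q^2}^\times.2$&$l+j+1$\\
4&&2&anisotropic, $i>0$&$\FF_q^\times\times2$&$l+j+1$\\ \hline
5&orthogonal&0&$i=0$&$\FF_{q^2}^\times$&$l+j$\\
6&&0&$i>0$&$\FF_q^\times$&$l+j$\\ \hline
7&unitary&0&&$\GU_1(q)$&$2l$\\
8&&1&$i=0$ or $\ell=D/H_0$&$\GU_1(q)^2$&$2l+2j+1$\\
9&&1&$i>0$, $\ell\ne D/H_0$&$\GU_1(q)^2$&$2l+2j+2$
\end{tabular}
\end{table}

If $\si$ has level $l$, then $\psi(1)_p=q^b$ with $b$ as in the table. Indeed, each of $\vp_1,\dots,\vp_j$ contributes $\bq$ to the $p$-part of the orbit length, an anisotropic $\xi$ of rank $2$ contributes $q$, and $\ell$ in line 9 contributes $\bq$.

\subsection{Their values}\label{ss:val}
The value $\psi(x)$ is a sum over the $x$-fixed data. For these $x$ is trivial on all $E_h$, and $x-1$ induces maps $y_h:E_{h-1}\to E_h$. The contribution of a datum is
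$$\tau(1)\,\si(x|_X)\,\xi(x)\prod_h\la(\tr\vp_hy_h),$$
where $\xi(x)$ refers to the action of $x$ on $H_0^\perp/H_0$. Since $x$ has at most two blocks, $\dim E_h=2$ forces $H_h=(x-1)^{h+1}D^\perp$, and then $y_{h+1}$ is onto. We identify $E_0,\dots,E_j$ by means of the $y_h$.

Fix $\ell$, arbitrarily if $i=0$, and put $\ell_0=\ell$ and $\ell_h=\vp_h^{-1}(\ell_{h-1})$. Multiplying each $\vp_h$ with $h\le j$ on the right by the unipotent elements fixing $\ell_h$ gives a \emph{packet} of $\bq^j$ data. The sum over a packet vanishes unless all $\ell_h$ equal $\ell$, and in that case the summand is constant on the packet. The sum of $\la\circ\tr$ over the invertible triangular $2\times2$ matrices is $\bq$. For a map $y$ between lines put $\omega(y)=\bq-1$ if $y=0$, and $\omega(y)=-1$ otherwise. We obtain
\begin{equation}\label{eq:val}
\psi(x)=\tau(1)\,\bq^j\sum_{(H_h)}\si(x|_X)\prod_{h>j+1}\omega(y_h)\sum_{(\xi,\ell)}\xi(x)\,\omega(y_{j+1}|_\ell),
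\end{equation}
where $\ell$ and the factors $\omega$ are omitted if $i=0$. The sum of $\xi(x)$ over the forms of rank $1$ with a given radical is $-1$. So is the sum of $\omega(y_{j+1}|_\ell)$ over all lines $\ell$ of a plane $E_0$.

Let $\xi$ have rank $2$, and fix $\ell$. Let $\eta$ be the quadratic character of $\FF_q^\times$ and $\fg$ its Gauss sum. In a suitable basis starting in $\ell$ we have $\xi(x)=\la(c_1\xi_{11}+c_2\xi_{22})$ with $\eta(-c_1c_2)=-1$. The forms with $\xi_{11}=0$ sum to $0$, as $\xi_{22}$ is arbitrary. The others are $(\xi_{11},\xi_{12},\xi_{22})=a(1,u,u^2+e)$, and they are anisotropic when $\eta(-e)=-1$. Fix $\eta(e)=\eps$. Summation over $u$ and $e$ gives $\frac12\la(ac_1)\eta(ac_2)\fg\,(\eps\eta(ac_2)\fg-1)$, whence
\begin{equation}\label{eq:gauss}
\sum_\xi\xi(x)=\tfrac12q\big(1-\eps\eta(-1)\big),\qquad
\sum_\xi\eta(\xi_{11})\xi(x)=\tfrac12\eta(c_2)\fg\,(1-\eps q).
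\end{equation}
Thus the isotropic forms contribute $0$ and the anisotropic forms contribute $q$.

In lines 1--8 we now apply Lemma~\ref{lem:flag}. The space is $D$ if $\dim E_0\le1$, and $H_j=(x-1)^{j+1}D^\perp$ otherwise. On $H_j$ the second block of $x$ has size $c-j-1$ in lines 3 and 4, and $c-j$ in lines 5 and 6. In line 8 the blocks have sizes $a-j$ and $a'-j-1$. If one of these numbers is negative, there is no fixed datum.

In line 9 the sum over $\ell\ne D/H_0$ is $-\bq$ if $y_{j+1}$ vanishes on $D/H_0$, and $0$ otherwise. This forces $H_{j+1}=(x-1)^{j+1}D$, with blocks $a-j-1$ and $a'-j-1$, and we apply the lemma there.

In every line we find that $\psi(x)=0$ if $c<b$ or $[\si]=0$. Otherwise $\psi(x)$ is an integer with $p$-part $q^b$.

\subsection{Their number}\label{ss:num}
Note that $u_0+\dots+u_e=\bq^e$. In the orthogonal case, line 5 gives $(q+1)q^bu_d$ characters of level $b$ above $\nu$. Line 6 gives $q^{b+d-1}$ if $d>0$, and none otherwise. The total is $n_b$.

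In the unitary case, the data with $\dim X=k$ correspond to the partitions $(\la_1,\la_2)$ of $2m+1-2k$. Here $\la_2=0$, $2j+1$, $2j+2$ in lines 7, 8, 9, and the $\la_h$ are the dimensions of the eigenspaces of $C$ on $X^\perp/X$. There is one $\tau$ above $\nu$ if $\la_2=0$, and there are $q+1$ otherwise. Summing over $\deg f_1$ gives $q^{2m-2b}$. Summing over $\la_2+2l=b$ gives $1$ if $b=0$, and $q^{b-1}(q+1)$ otherwise. The product is $n_b$.

In the symplectic case, $\FF_{q^2}^\times.2$ has $(q+4+3\mu(-1))/2$ irreducible characters above $\mu\in\Irr(\FF_q^\times)$. So lines 1--4 give
$$\begin{array}{lllll}
u_bu_d,&u_bq^{d-1},&\frac12q^{b-1}u_d(q+4),&2q^{b+d-2}&\text{if }d>0,\\[2pt]
(1+\kappa)u_b,&0,&\frac12q^{b-1}(q+4+3\kappa),&0&\text{if }d=0,
\end{array}$$
where lines 3 and 4 are absent for $b=0$. Again the total is $n_b$. This proves Proposition~\ref{prop:P}.\qed

\section{On Conjecture~\ref{conj} for groups with connected centre}\label{sec:conn}

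\begin{proof}[Proof of Theorem~\ref{thm:conn}]
We may assume that $\bG$ is not a torus. Then it is the quotient, by an $F$-stable central torus, of a direct product of groups permuted by $F$, each with connected centre and simple, simply connected derived group. To see this, take the products of $\bZ(\bG)$ with the simple components and apply \cite[\S1.7]{GM}. Subnormalisers are compatible with direct products and central quotients \cite[Lemmas~2.13, 2.15]{Ma}. So it suffices to treat one factor with $\Sub_G(x)<G$, by a bijection that preserves central characters. Condition (2) passes to products because all these $x$ are rational in good characteristic.

Let $x$ be regular and $r$ the semisimple rank. Then $\Irr^x(G)$ consists of the semisimple characters, with values $\pm1$ \cite[Cor.~8.3.6]{Ca}. There are $q^r$ of them above each $\nu$. The argument of \S\ref{ss:red}, with all nodes regarded as remote, gives $q^r$ characters of $B$ above $\nu$, labelled by pairs $(J,\mu)$. They have $p'$-degree and values $\pm1$. As the centraliser of $x$ has order $|Z|q^r$, they exhaust $\Irr^x(B)$. This is \cite[Prop.~4.1]{Ma} with central characters added.

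Let $x$ be non-regular. In types $G_2$ and $\tw3D_4$ the centre is a direct factor of $G$, and the claim is \cite[Props~4.2, 4.3]{Ma}. Otherwise $x$ occurs in Table~\ref{tab:sub}. By Propositions~\ref{prop:G} and~\ref{prop:P} there are bijections $\Irr_b(G)\to\Irr_b(P)$ preserving central characters, and their union over $b\le c$ satisfies (1)--(3).
\end{proof}

\begin{exmp}\label{ex}
Let $G=\CSp_4(q)$ with $q\ge5$ odd, and let $x$ have level $1$. By Lemma~\ref{lem:green}, the irreducible Deligne--Lusztig characters for $y=-1$ take the value $1-3q$ at $x$. By \eqref{eq:val}, the values in $P$ which are prime to $p$ are $1$, $q\pm1$ and $q^2-1$, up to sign. So no bijection preserves values up to sign.
\end{exmp}

\section{On Conjecture~\ref{conj} for quasi-simple groups}\label{sec:sc}

Now $p$ is good. We keep $\bG$ with connected centre and study $G_0=[\bG,\bG]^F$ and $P_0=P\cap G_0$. Put $P_1=\bO^{p'}(P)$. The group $A=\Irr(G/G_0Z)\cong\bZ([\bG^*,\bG^*])^F$ acts by multiplication on the characters of $G$ and of $P$ above $\nu$. For the groups in Table~\ref{tab:sub} it is cyclic. So a character restricts to $G_0$ or $P_0$ with as many distinct constituents as its stabiliser has elements.

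\subsection{A duality formula}
We call an irreducible character of $P$ or $P_1$ \emph{cuspidal} if it is trivial on $K_0$, non-trivial on all remote $U_\al$, and has $X=0$. Let $\DD$ denote Alvis--Curtis duality.

\begin{lem}\label{lem:dual}
For every class function $\theta$ of $G_0$ and $x\in\cS$ we have
$$\theta(x)=(-1)^{|\Delta|}\sum_{\psi\in\Irr(P_1)\ \mathrm{cuspidal}}\langle(\DD\theta)|_{P_1},\psi\rangle\,\psi(x).$$
\end{lem}

\begin{proof}
For a $P_1$-module $E$ form the virtual module $E'=\bigoplus_Q(-1)^{|\Delta|-|\mathrm{type}(Q)|}E^{\bO_p(Q)}$. Here $Q$ runs over the $P_1$-conjugates of the standard parabolic subgroups of $G_0$. By Lemma~\ref{lem:J}(b) these include all parabolic subgroups containing $x$. So if $E$ is a $G_0$-module, the trace of $x$ on $E'$ is $(-1)^{|\Delta|}$ times its trace on $\DD E$. As $\DD^2=1$, it remains to show the following for irreducible $E$: the trace of $x$ on $E'$ is that on $E$ if $E$ is cuspidal, and is $0$ otherwise.

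If $K_0$ acts non-trivially, it has no fixed vectors in any term of $E'$, and Lemma~\ref{lem:K} applies. So let $K_0$ act trivially. The groups $Q$ correspond to a flag of non-zero subspaces $H\le D$ together with a set of remote nodes $\al$. Modulo $K_0$, the group $\bO_p(Q)$ is generated by the corresponding $N_H$ and $U_\al$.

An $N_H$-fixed vector has components only at data with $H\le X$. Indeed, let $h$ be minimal with $H\not\le H_h$. If $h=0$, then $\xi$ is non-trivial on $N_H\cap Y$. If $h>0$, then $N_H$ fixes $\xi,\dots,\vp_{h-1}$, while $\vp_h$ is non-trivial on $\Hom(E_{h-1},H)$. Now $N_X$ is trivial on the eigenspace of the datum. So for $X\ne0$ the terms cancel in pairs, by adding or removing $X$ in the flag. They cancel likewise if some remote $U_\al$ acts trivially. For cuspidal $E$ only the term $Q=G_0$ remains.
\end{proof}

Fix a prime $\fp$ above $p$ and localise the algebraic integers at it. We call $\theta\in\Irr(H)$ \emph{tame} at $x$ if one of the following holds for the constituents of $\theta|_{\bO^{p'}(H)}$: they all vanish at $x$, or $\theta(x)\ne0$ and their values at $x$ are congruent modulo $\theta(x)\fp$. Their number is prime to $p$. So in the second case, the constituents of the restriction to any intermediate group have the same $\fp$-valuation at $x$ as $\theta$.

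\begin{lem}\label{lem:tame}
In the orthogonal and unitary cases, all irreducible characters of $G$ and $P$ are tame at all $x\in\cS$.
\end{lem}

\begin{proof}
(a) Let $\psi\in\Irr(P)$, and assume that its $\si$ is tame at all unipotent elements with at most two blocks. This holds for instance if $X=0$. We show that $\psi$ is tame. Lemma~\ref{lem:K} applies to $P_1$. A constituent of $\psi|_{P_1}$ is given at $x$ by a sum as in \S\ref{ss:val}, over a $P_1$-orbit of data, with constituents of $\si|_{\SL(X)}$ in place of $\si$.

Fix the flag $(H_h)$. Packets lie in orbits of $\prod_{h=1}^j\SL(E_h)\le P_1$, and this group is transitive on the chains $(\ell_1,\dots,\ell_j)$ for given $\ell$. So the number of packets with non-zero sum is the same for all constituents. Each gives $\bq^j$ times a $p$-th root of unity, and such roots are $1$ modulo $\fp$. In line 9 we also combine the $\bq$ packets permuted by the elements acting on $E_0=\dots=E_j$ as one unipotent map fixing $D/H_0$. Their sums are equal if $y_{j+1}$ vanishes on $D/H_0$, and add up to $0$ otherwise. This yields the congruence modulo $q^b\fp$. If $\psi(x)=0$, then every flag contributes $0$, also for the constituents.

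(b) Let $\chi\in\Irr(G)$. The multiplicities in Lemma~\ref{lem:dual} for its constituents all have the same sign. The cuspidal characters of $P$ of a given level come from a single orbit of data, so they agree on unipotent elements. Sum the formula over the constituents of $\chi$ and use Proposition~\ref{prop:P}. It follows that the least level of a cuspidal character which occurs is the level $b$ of $\chi$, and that no level occurs if $\chi$ vanishes on $\cS$. By (a), the terms of higher level vanish modulo $q^b\fp$, and those of level $b$ are congruent to each other. Their total multiplicity is the same for all constituents of $\chi$. So $\chi$ is tame.

(c) It remains to treat $\si\in\Irr(\GL(X))$. Consider the affine group $\Hom(\FF_\bq^2,X)\rtimes(\GL(X)\times\FF_{\bq^2}^\times)$ and its unipotent elements $x$ with at most two blocks on $X\oplus\FF_\bq^2$. This is $P/Y$ in the orthogonal case over $\FF_\bq$. So \S\S\ref{ss:cliff}--\ref{ss:val}, part (a), and the computation of $E'$ apply to it, for any $p$.

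Let $\si_1$ be a constituent of $\si|_{\SL(X)}$, and let $E$ be induced from $\DD\si_1$ to $\Hom(\FF_\bq^2,X)\rtimes\SL(X)$. A flag with largest member $H<X$ (or $H=0$ for the empty flag) contributes $0$ to the trace of $x$ on $E'$. This is because unipotent conjugates of elements of $\SL(X)$ stabilising $H$ have at least three blocks on $(X\oplus\FF_\bq^2)/H$. The flags containing $X$ give $\pm\si_1(x|_X)$. So the formula of Lemma~\ref{lem:dual} holds for $\si_1$, with multiplicities of constant sign. As in (b), $\si$ is tame.
\end{proof}

\subsection{Fixed characters}
Suppose the group in \eqref{eq:C} is semisimple, or $b=0$. By Steinberg \cite[\S6]{St}, $\bT_\Psi/N$ is then an affine space with the fundamental characters as coordinates. A central element $a\in A$ multiplies them by the values $\varpi(a)$ of the fundamental weights, and $F$ acts semilinearly. So a subgroup $A'\le A$ fixes exactly $q^e$ of the $F$-fixed points, where $e$ is the number of $\varpi$ trivial on $A'$.

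\begin{lem}\label{lem:fix}
Let $G$ not be of type $C_n$, and let $b>0$. Then each $1\ne a\in A$ fixes equally many characters above $\nu$ in $\Irr_b(G)$ and in $\Irr_b(P)$.
\end{lem}

\begin{proof}
A character of $P$ is fixed exactly when the corresponding character of the stabiliser $R$ is, and this requires $a$ to be trivial on $\bZ(R)$. A linear character of order $r$ of $\GL_k$ or $\GU_k$ fixes the pair $(f_1,f_2)$ when both are polynomials in $y^r$.

Let $G=M=\GU_n(q)$, and let $a$ have order $r$. For $G$, the fixed characters are counted by the number $n_{b/r}$ for $\GU_{n/r}(q)$, and there are none if $r\nmid b$. For $P$ we need $r\mid\la_1,\la_2$ and $\si$ fixed. So \S\ref{ss:num} gives the same number.

In the two other lines for unitary groups we have $b=1$, and nothing is fixed in $\Irr_1(G)$. For $P$, the characters of $R$ belonging to a datum are permuted regularly by the linear characters of $R/\bO^{p'}(R)$. The determinant maps $R$ onto $\GU_1(q)$, so again none is fixed.

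In type $\tw2D_n$, the element of order $2$ generates the kernel of $\Spin_{2d+2}\to\SO_{2d+2}$ in \eqref{eq:C}. It fixes $q^{b+d-1}$ characters if $d>0$, and none if $d=0$. As a character it is $\eta$ of the multiplier, so it fixes precisely the characters in line 6. An element of order $4$ exists only for odd $n$, and it is $-1$ in $\Sp_{2b}$. For $d>0$ it fixes $q^{\lfloor b/2\rfloor+(d-2)/2}$ characters. In line 6 it restricts to $\eta\circ\det$ on $\GL(X)$, and counting even polynomials gives the same number.

In type $\tw2E_6$, $a$ has order $3$, with $3\mid q+1$, and it fixes $q$ characters of $G$. It is non-trivial on the tori $\FF_{q^2}^\times$ of both nodes outside $I$, and trivial on $\GL_3(q)$. So a character of $P$ is fixed exactly when the remote node lies in $J$ and we are in line 6. There are $q$ such characters.

In type $B_n$ take $\bG^*=\CSp_{2n}$, with $\nu$ corresponding to the multiplier, so that $\kappa=\eta(\nu)$ and $a=-1$. No family (i) or (ii) is fixed, as $a$ swaps the two components of $\bT_{\Psi_1}$. A family (iii) with $\eps_s=-1$ is a pair $\{t,\nu/t\}$ with $t^q=\nu/t\ne t$, together with a semisimple class of $\CSp_{2n-4}(q)$ with multiplier $\nu$. So $q^{\lfloor(n-2)/2\rfloor}$ characters are fixed if $\kappa=-\eta(-1)$, and none otherwise.

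On $P$, the character $a$ is the spinor norm. It is trivial on $Z_J$ when $J$ contains all odd-numbered remote nodes, which leaves $q^{\lfloor(n-2)/2\rfloor}$ pairs $(J,\mu)$. It is non-trivial on $\SO_3$ and on $\SO_2^-$. So it fixes only the characters in line 3 induced from some $\theta\in\Irr(\FF_{q^2}^\times)$ with $\theta^{q-1}$ of order $2$. Above a given central character there is one of these if $\kappa=-\eta(-1)$, and none otherwise.
\end{proof}

\subsection{Symplectic groups}\label{ss:Sp}
Let $G=\CSp_{2n}(q)$ and $G_0=\Sp_{2n}(q)$. Here tameness fails, and we need exact values. For a class function $\theta$ of $G_0$ or $P_0$, let $\theta^-$ be the restriction of $\theta-\theta^g$ to the unipotent elements, where $g\in P\setminus P_0Z$. We first label the characters above $\nu$ which \emph{split} on restriction.

By Jordan decomposition for $G_0$ \cite[\S2.6]{GM}, a relevant character splits exactly when $W_s$ has a factor $W(D_l)$ carrying a character $\{l-i;i\}$ with $l>2i$. We attach to it two monic polynomials $f_1,f_2\in\FF_q[y]$ as follows.
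\begin{itemize}
\item For an eigenvalue $\zeta\ne\pm1$ of $s\in\SO_{2n+1}$ with partition $(\mu_1,\mu_2)$, the minimal polynomial of $\zeta+\zeta^{-1}$ has multiplicities $\mu_1-\mu_2$ and $\mu_2$ in $f_1$ and $f_2$.
\item The factor $y+2$ has multiplicities $l-1-2i$ and $i$.
\item The factor $y-2$ has multiplicities $\max(k-2j,0)$ and $j$.
\end{itemize}
The two possible types of the $(-1)$-eigenspace give opposite spinor norms of $s$, hence opposite signs $\kappa$. So the split families (i) and (ii) above $\nu$ correspond to \emph{all} pairs of degrees $(d-1,b)$. They are of kind (ii) when $f_2(2)=0$.

The split families (iii) correspond to the pairs of degrees $(d,b)$ with $f_1(2)\ne0=f_2(2)$. Each eigenvalue orbit, with minimal polynomial $h$ as above, contributes $\eta((-1)^{\deg h}h(-2))$ to $\kappa$ and $\eta(h(2)h(-2))$ to $\eps_s$. The $(-1)$-eigenspace contributes $\eta(-1)^l$ to their product. So $\kappa\eps_s=\eta(-1)^{n-1}\eta(f_1(2))$, and the number of these families with $\eps_s=-1$ is
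\begin{equation}\label{eq:iii}
\tfrac12q^{b-1}u_d\quad\text{if }d>0,\qquad\tfrac12q^{b-1}(1-\kappa\eta(-1))\quad\text{if }d=0.
\end{equation}

For $P$, the orbit of data splits under $P_0$ if $\xi$ has rank $1$, or if it has rank $2$ with $i>0$ and $\ell$ non-isotropic. The two halves are distinguished by $\eta(\xi|_\ell)$. To the resulting characters we attach the pair of $\si$, multiplied by $(y^i,1)$ for rank $1$ and by $(y^{i-1},y^{j+1})$ for rank $2$, and then substitute $y-2$ for $y$. Again all pairs of degrees $(d-1,b)$ occur. A pair with $f_2(2)\ne0$ belongs to one character, of level $b$. Any other pair belongs to four characters: two of level $b$, and two, with $\xi$ isotropic, which vanish on $\cS$. This is exactly as for $G$.

For the remaining data of rank at most $2$, the group $R'$ contains elements of non-square multiplier, so $\theta^-=0$. Data of higher rank contribute nothing, by Lemma~\ref{lem:K}. The remaining split characters of level $b$ lie in line 3. By the end of the proof of Lemma~\ref{lem:fix}, their number is \eqref{eq:iii}.

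\begin{prop}\label{prop:Sp}
Let $x\in\cS$ have level $c<n/2$. Let $\theta$ be a constituent of a split character of $G$ or $P$ labelled by a pair $(f_1,f_2)$ of degrees $(d-1,b)$. Then $\theta(1)_p=q^b$. Up to a unit at $p$, the value $\theta^-(x)$ is $\fg q^c$ times the coefficient of $s_{(n-1-c,c)}$ in $(t_1t_2)^b\delta_{f_1}$. All other irreducible characters of $G_0$ and $P_0$ have $\theta^-(x)=0$.
\end{prop}

\begin{proof}
The degrees are obtained as in \S\ref{ss:two} and \S\ref{ss:cliff}. Let $\cM_n$ be the space of all $\theta^-$ on $\Sp_{2n}(q)$, and $\cO_c$ the class of type $(2n-2c,2c)$. On $\cO_c$, for $c<n/2$, a function in $\cM_n$ has the form $\fg q^c(a_c\eta(\gamma_1)+a_c'\eta(\gamma_2))$, with $a_0'=0$. We attach to it
$$\pi=\sum a_cs_{(n-1-c,c)},\qquad\pi'=\sum a_c's_{(n-1-c,c)}.$$
The local systems $\eta(\gamma_1)$ and $\eta(\gamma_2)$ have symbols of defects $-1$ and $3$. So they lie in the generalised Springer series of $\Sp_2$ and $\Sp_6$ \cite[\S12]{LuIC}. Let $\fc\in\cM_1$ have $\pi(\fc)=1$. Let $\fc'\in\cM_3$ be supported on $\cO_1$, with $\pi(\fc')=0$ and $\pi'(\fc')=qt_1t_2$. Both have norm $1$. We write $R$ for Lusztig induction.

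\emph{Step 1: Harish-Chandra induction with $\si$ multiplies $\pi$ and $\pi'$ by $[\si]$.} On $\cS$ we have $R(\si\otimes\fc)(x)=\fg\sum\eta(\beta_x(e))\si(x|_H)$, summed over the stable hyperplanes $H=D\cap e^\perp$. For $c>0$ the signs add up to $0$. One hyperplane has type $(n-c-1,c)$ and sign $\eta(\gamma_1)$, and the others have type $(n-c,c-1)$. This gives the claimed values on $\cS$ when inducing $\fc$.

The functions $R(\si\otimes\fc)$ yield all restrictions of $\cM_n$ to $\cS$. By Lemma~\ref{lem:J}(b), an induced function on $\cS$ depends only on such restrictions. So by transitivity the claimed values on $\cS$ hold in general. Finally, induction preserves generalised Springer series, and within one series $\pi$ and $\pi'$ are determined by the values on $\cS$.

\emph{Step 2: the group $P_0$.} By Step 1 we may assume $X=0$. Then $\theta^-(x)$ is \eqref{eq:val} with the factor $\eta(\xi|_\ell)$ inserted. For rank $1$, the sum over $\xi$ is $\pm\fg\eta(\beta_x(e))$, where $H_0=D\cap e^\perp$. For rank $2$, \eqref{eq:gauss} shows that the sum over $(\xi,\ell)$ is $\frac12q\fg(1-\eps q)$ times the sign $\eta(c_2)$ belonging to the line $\ker y_{j+1}$. So $\theta^-(x)$ is a unit times $\fg q^b$ if $c=b$, and it is $0$ if $c<b$.

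For $c>b$, the space $D$ (for rank $1$) or $H_j$ (for rank $2$) has two blocks, and the signs of its $q+1$ stable hyperplanes add up to $0$. For a given hyperplane, the sum of the remaining factors $\omega$ over its stable complete flags is $(-1)^N(q-1)$, where $N$ is the dimension of the space. This follows by induction on $N$. It does not depend on the hyperplane, so $\theta^-(x)=0$. As $(t_1t_2)^b\delta_{f_1}=s_{(n-1-b,b)}$ here, this is the claim.

\emph{Step 3: leading coefficients.} Let $\Gamma_u$ be the generalised Gelfand--Graev characters. We use three consequences \cite[2.1, 2.3, 2.12]{DLM} of Lusztig's formula for them, which holds for all odd $q$ by \cite{Ta}. First, $\DD\Gamma_u$ is supported on the classes whose closure contains $u$. Second, the characteristic function of the class of $u$ is a combination of the $\DD\Gamma_v$ for $v$ in these classes. Third, suppose $\theta$ is orthogonal to $\DD\Gamma_v$ for all $v$ in strictly larger classes than $\cO_b$. Then the coefficient in $\theta|_{\cO_b}$ of a local system $\iota$ is, up to a root of unity, $q^{b+r/2}$ times the mean of $\iota(v)\langle\theta,\DD\Gamma_v\rangle$ over the rational classes $v$ in $\cO_b$. Here $b<n/2$, and $r$ is the semisimple rank of the cuspidal support of $\iota$.

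For irreducible $\theta$ these multiplicities have constant sign. So if a character of $G$ vanishes on $\cO_0,\dots,\cO_c$, then so do its constituents. In particular, constituents of irrelevant characters vanish on all $\cO_c$. A constituent $\theta$ in a split family (ii) has mean $\pm q^b/4$ on the four classes in $\cO_b$, so exactly one multiplicity is non-zero, and it is $\pm1$. Hence, up to roots of unity,
\begin{equation}\label{eq:top}
a_b(\theta^-)=1/2,\qquad a_b'(\theta^-)=q/2.
\end{equation}
Likewise $a_0(\theta^-)$ is a root of unity for split characters of level $0$.

\emph{Step 4: the series with $s^2=1$.} Let $\cN$ consist of the $\vartheta\in\bigoplus\cM_n$ such that $\pi$ and $\pi'$ vanish on $R(1_T\otimes\vartheta)$ for all maximal tori $T$ of all $\Sp_{2k}(q)$, $k\ge0$. By Step 1, $\bigoplus\cM_n/\cN$ is a $\Lambda$-module. On unipotent elements, $1_T$ may be replaced by any linear character of $T$.

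If $\theta$ lies under an irrelevant character with $s^2=1$, then $\theta^-\in\cN$. Indeed, by Step 1 we may take $T$ anisotropic, and use a character faithful on each of its cyclic factors. Then induction gives a combination of irreducible characters with the same $(\pm1)$-part as $\theta$ \cite[Thm~3.3.22]{GM}, and Step 3 applies.

The relevant $\theta$ with $s^2=1$ lie in Harish-Chandra series with relative Weyl group $W(B_{k-k_0})\times W(B_{l-l_0})$. Here $k_0\in\{0,2\}$, and $l_0$ is $0$ or $1$ according to the type of the $(-1)$-eigenspace. By the Howlett--Lehrer comparison theorem \cite[\S3.2]{GM}, Harish-Chandra induction is given by the Littlewood--Richardson rule in these groups. So modulo irrelevant characters, $\Lambda$ acts on the bipartitions $(a;e)$ as on the monomials $t_1^at_2^e$, and on the bipartitions $((a,e);\emptyset)$ as on the $s_{(a,e)}$.

In the second factor the relevant labels are $((l-1-i,i);\emptyset)$ if $l_0=1$. If $l_0=0$ they are $(l-i;i)$, and $g$ swaps $t_1$ and $t_2$, so symmetric polynomials give $\theta^-=0$. In both cases, modulo $\cN$,
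\begin{equation}\label{eq:Dpart}
\theta^-\equiv\pm s_{(l-1-i,i)}\theta_1^-,
\end{equation}
where $\theta_1$ has the same label in type $B_k$ and has $l=1$.

Let $T_k$ be the Coxeter torus of order $q^k+1$. Using its quadratic character and \eqref{eq:Dpart}, we get $R(1_{T_k}\otimes\fc)\equiv g_k\fc$ for some $g_k\in\Lambda$. So the unipotently supported functions $\fc_w=R(1_{T_w}\otimes\fc)$, for $w\in W(B_{n-1})$, lie in $\Lambda\fc+\cN$. They are orthogonal by the Mackey formula \cite{BM}. They span $\cM_2$, which has dimension $2$, and together with $\fc'$ they span $\cM_3$, which has dimension $6$. As $\pi'(\fc_w)=0$, the function $\fc'$ is orthogonal to all functions induced from proper Levi subgroups.

For the label $(0;1)$ in type $B_1$ we have $\theta_1^-\in\cM_2$ and $\pi(\theta_1^-)=0$, so $\theta_1^-\equiv0$. Thus in the first factor $t_2\Lambda$ is mapped to zero. In case (iii) this gives $\theta_1^-\equiv0$, and in case (i) it gives $\theta_1^-\equiv\pm s_{(k,0)}\fc$. In case (ii) we get
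$$\theta_1^-\equiv\pm s_{(k-j-1,j-1)}\theta_2^-,$$
with $\theta_2$ in a split family (ii) of $\Sp_6(q)$. For the labels $(k-j;j)$ and $(j-1;k-j+1)$ this follows on dividing the monomial by $t_2$ and taking its alternating part. For the other two it is immediate. By \eqref{eq:top}, $\theta_2^-\equiv\frac12(\zeta t_1t_2\fc+\zeta'\fc')$ with roots of unity $\zeta,\zeta'$.

\emph{Step 5: twisted induction.} Put $p_k=t_1^k+t_2^k$. We show by induction on $k$ that $g_k=\eps_kp_k$ with $|\eps_k|=1$. The norm square of $\fc_w$ is the order of the centraliser of $w$ divided by $|T_w|$. The linear forms $a_c$ on $\cM_{k+1}$ are orthogonal, of norm square $q^k$. So for every linear form $L$ on $\Lambda$, Bessel's inequality gives
$$\frac1{|W(B_k)|}\sum_w|T_w|\,|L(\pi(\fc_w))|^2\le q^k\sum_c|L(s_{(k-c,c)})|^2.$$
If each $\pi(\fc_w)$ is replaced by the product of the $p_e$ over the cycle lengths $e$ of $w$, then equality holds. This follows from $(q^e-1)+(q^e+1)=2q^e$ and the orthogonality relations for $\fS_k$. By induction the replacement changes only the terms for negative $k$-cycles. Hence $|L(g_k)|\le|L(p_k)|$ for all $L$, and $g_k=\eps_kp_k$. Inducing with a faithful character of $T_k$ gives an irreducible character up to sign, so $|\eps_k|=1$ by Step 3.

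Thus equality holds in Bessel's inequality, and $\pi$ vanishes on the orthogonal complement of the $\fc_w$. This complement contains $R(1_{T_k}\otimes\fc')$, which lies in $\Lambda\fc+\Lambda\fc'+\cN$ by Step 4. So it is congruent to $g_k'\fc'$ for some $g_k'\in\Lambda$. The same argument with $\pi'$ and \eqref{eq:top} gives $g_k'=\eps_k'p_k$ with $|\eps_k'|=1$.

Now induce from $\GU_r(q^e)\times\Sp_2(q)$ with a faithful character of the determinant. The result is again irreducible up to sign. So the mean over $\fS_r$ of the product of the $\eps_{he}$, taken over the odd cycle lengths $h$, has absolute value $1$. Therefore these products are all equal. The same holds for the $\eps_k'$.

Consequently, inducing with the unipotent character $\mu$ of $\GL_r(q^e)$ or $\GU_r(q^e)$, or with a linear twist of it, multiplies $\fc$ and $\fc'$ by $\pm s_\mu(t_1^e,t_2^e)$. Every irreducible character of $G_0$ is obtained in this way, up to sign, from one with $s^2=1$ \cite[Thm~3.3.22]{GM}. The product of all the Schur polynomials is $(t_1t_2)^b\delta_{f_1}$. The remaining factor is $\pm1$ in case (i), $\frac12(\pm\zeta\pm q\zeta')$ in case (ii), and $0$ otherwise.
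\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:sc}]
The subnormaliser in $H$ is the image of that in $G_0$. Types $G_2$, $F_4$ and $\tw3D_4$ are covered by Theorem~\ref{thm:conn}.

Let $x$ be regular. Put $B_0=B\cap G_0$ and let $T\le B$ be a maximal torus. The proof of Lemma~\ref{lem:dual}, with all nodes remote, gives the known formula $\chi_0(x)=\pm\sum\langle\DD\chi_0,\vartheta\rangle\vartheta(x)$ for $\chi_0\in\Irr(G_0)$. Here $\vartheta$ runs over the non-degenerate linear characters of $\bO_p(B)$. The sum is empty unless $\chi_0$ lies under a semisimple character $\chi$. Let $A'$ be the stabiliser of $\chi$ in $A$. By multiplicity one, the $\vartheta$ which occur form one orbit under the common kernel of $A'$ in $T$.

If the character $(J,\mu)$ of $B$ has stabiliser $A'$, its constituents on $B_0$ are given by the same orbit sums with the coordinates outside $J$ omitted. This changes only signs. A subgroup $A'$ fixes $(J,\mu)$ when $J$ contains all nodes whose fundamental weight is non-trivial on $A'$. So it fixes $q^e$ characters of $B$ above $\nu$, with $e$ as before Lemma~\ref{lem:fix}, and the same number for $G$. Hence there is a bijection preserving central characters and values up to sign, and all degrees are prime to $p$.

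Let $x$ be non-regular, with $\Sub_{G_0}(x)=P_0$, and assume first that the type is not $C_n$. In type $B_n$ the centraliser of $x$ in $\SO_{2n+1}(q)$ contains $\SO_2^-(q)$, so the $G$-class of $x$ is one $G_0$-class. In the other types apply Lemma~\ref{lem:tame}, for every $\fp$. In both cases $\Irr^x(G_0)$ and $\Irr^x(P_0)$ consist of the constituents of the characters of level $b\le c$, and their degrees and values have $p$-part $q^b$. For $b>0$ their numbers above each central character agree, by Lemma~\ref{lem:fix}. For $b=0$ we get all characters of $p'$-degree of $H$ and of $\Sub_H(x)$. These are equal in number by the McKay theorem \cite{CS}. This gives (1) and (3).

Condition (2) is automatic if $x$ is rational, and it is rational in types $B_n$ and $\tw2A_{2n-1}$, where its class does not split. In types $\tw2A_{2n}$ and $\tw2E_6$, the power maps act on the $G_0$-classes in $x^G$ through a group of order dividing both $p-1$ and $|A|$. Since $|A|$ is an odd divisor of $q+1$, this group is trivial. In type $\tw2D_n$ both blocks have odd size, so $x$ is rational in $\SO^-_{2n}(q)$. This group is $\Omega_{2n}^-(q)\times\langle-1\rangle$ unless $4\mid q^n+1$.

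Finally consider type $C_n$. By Propositions~\ref{prop:G} and~\ref{prop:P} and \S\ref{ss:Sp}, we can match the characters of $G$ and $P$ which matter at $x$ so as to preserve $\nu$, $b$, splitting, vanishing on $\cS$, and the pairs of degrees $(d-1,b)$. A constituent $\theta$ of a split character $\chi$ has $2\theta(x)=\chi(x)+\theta^-(x)$. The second summand is zero if $2c=n$, and in general it is a rational multiple of $\fg$. By Proposition~\ref{prop:Sp} it is divisible by $\fg q^c$, and it agrees on the two sides up to a unit at $p$. So matched constituents vanish simultaneously at $x$, and otherwise they satisfy (1)--(3).
\end{proof}

\end{document}
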